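# The Dirichlet problem for the generalized Stokes operator on non-compact domains: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohr, Nistor and Wendland gave sufficient conditions for $L^2$ well-posedness of a generalized Stokes system on smooth domains with straight cylindrical ends. We give a necessary and sufficient condition on every uniformly Lipschitz domain in a manifold of bounded geometry, with bounded measurable non-negative potentials. For smooth geometry and potentials and subexponential volume growth, the same condition characterizes well-posedness in $W^{m,q}$, $1<q<\infty$, and in Hölder spaces. The growth assumption cannot be dropped for any $q\neq2$. On domains with cylindrical ends we also remove all strict positivity assumptions: the problem is always well posed once an explicit number of fluxes and forces is prescribed.

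## 1. Introduction

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge2$, and let $\Omega\subset M$ be a connected open set with boundary $\Gamma$. Let $\operatorname{Def}u$ be the symmetrized covariant derivative of a vector field $u$. Put $L=2\operatorname{Def}^*\operatorname{Def}$ and $\nabla^*=-\operatorname{div}$. All bundles are complexified. Given a Hermitian endomorphism $V$ of $TM$ and a real function $V_0$, we study
$$
Lu+Vu+\nabla p=h,\qquad \nabla^*u-V_0p=r\quad\text{in }\Omega,\qquad u|_\Gamma=f. \tag{1}
$$
For $U=(u,p)$ we write the two equations as $\Xi U=\Xi_{V,V_0}U=(h,r)$, and we put $\mathcal AU=(\Xi U,u|_\Gamma)$.

### 1.1. Known results

The best result I know for (1) on non-compact manifolds is the following.

**Theorem (Kohr–Nistor–Wendland [KNW, Theorem 1.1]).** *Let $\Omega$ be a smooth domain with straight cylindrical ends, lying on one side of $\Gamma\ne\emptyset$. Let $V,V_0\ge0$ be smooth and translation invariant at infinity. Assume that $V_0\not\equiv0$ on $\Omega$ and on the cross-section of every end, and that $V\not\equiv0$ on every cross-section without boundary. Then for $m\ge0$, $h=r=0$ and each $f\in H^{m+1/2}(\Gamma)$, problem (1) has a unique solution in $H^{m+1}\oplus H^m$, which depends continuously on $f$.*

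See Remark 1 for the meaning of the last hypothesis when $V$ is not scalar. That paper also treats non-zero $h,r$. Its proof uses layer potentials, and the authors write that a variational proof "seems out of reach".

There are several related results.

- Manifolds with cylindrical ends and no boundary are treated in [KN], and bounded domains in [MT, KNW2].
- On manifolds of bounded geometry, [GKN] proves invertibility of certain operators $L+V$. The Laplacian on domains of finite width is treated in [AGN]. These results do not involve a pressure.
- For Euclidean pipes with $V=V_0=0$, solvability with prescribed fluxes is classical [G, Chapter VI], [PT].

### 1.2. The criterion

From now on $M$ has bounded geometry: its injectivity radius is positive, and its curvature is bounded with all covariant derivatives. The potentials $V,V_0$ are measurable, bounded and non-negative.

We assume that $\Omega$ is *uniformly Lipschitz*. This means that in a ball of fixed radius about each $x\in\Gamma$, in suitable normal coordinates, $\Omega$ is given by $y_n>\varphi_x(y')$, with $\sup_x\operatorname{Lip}\varphi_x<\infty$. We allow $\Gamma=\emptyset$.

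Unmarked norms and inner products are those of $L^2(\Omega)$. Put
$$
a(u,w)=2(\operatorname{Def}u,\operatorname{Def}w)+(Vu,w),
$$
$$
\kappa=\inf_{0\ne u\in H^1_0(\Omega;TM)}\frac{a(u,u)}{\|u\|^2},\qquad
\mu=\inf_{0\ne\phi\in H^1(\Omega)}\frac{\|\nabla\phi\|^2+(V_0\phi,\phi)}{\|\phi\|^2}.
$$
Let $X=H_0^1(\Omega;TM)\oplus L^2(\Omega)$, with antidual $X^*=H^{-1}\oplus L^2$.

**Theorem A.** *The map $\mathcal A:H^1\oplus L^2\to H^{-1}\oplus L^2\oplus H^{1/2}(\Gamma)$ is an isomorphism if and only if $\kappa>0$ and $\mu>0$. In that case*
$$
c\,(\kappa^{-1/2}+\mu^{-1/2})\le\|\Xi^{-1}\|_{X^*\to X}\le C\,(1+\kappa^{-1}+\mu^{-1}),
$$
*where $c,C>0$ depend only on the geometric bounds and on upper bounds for $V,V_0$.*

No structure at infinity is assumed. To make the two conditions explicit, let $\rho$ be the path distance inside $\Omega$. We say that $\Omega$ has *subexponential growth* if
$$
\sup_{x\in\Omega}\int_\Omega e^{-\varepsilon\rho(x,y)}\,dy<\infty\quad\text{for every }\varepsilon>0 .
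$$
This holds for domains with cylindrical ends and for all domains in $\mathbb R^n$.

**Proposition 1.**

(a) *If $\inf_{x\in\Omega}\int_{\{\rho(x,\cdot)<R\}}V_0>0$ for some $R$, then $\mu>0$. The converse holds if $\Omega$ has subexponential growth.*

(b) *Suppose there are $R,\varepsilon>0$ such that $\int_{B(x,R)}\lambda_{\min}(V)\ge\varepsilon$ for every ball $B(x,R)\subset\Omega$. Then $\kappa>0$. The converse holds if $M=\mathbb R^n$ and $V$ is scalar.*

### 1.3. Other function spaces

By the *smooth case* we mean that the $\varphi_x$ are uniformly bounded in every $C^k$, and that $V,V_0$ are smooth with all covariant derivatives bounded. A *scale* is one of the following triples.

| Solutions $E$ | Interior data $Y$ | Boundary data $T$ | Range |
|---|---|---|---|
| $E^{m,q}=W^{m+1,q}\oplus W^{m,q}$ | $Y^{m,q}=W^{m-1,q}\oplus W^{m,q}$ | $W^{m+1-1/q,q}(\Gamma)$ | $m\ge0$, $1<q<\infty$ |
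| $C^{m+1,\alpha}\oplus C^{m,\alpha}$ | $C^{m-1,\alpha}\oplus C^{m,\alpha}$ | $C^{m+1,\alpha}(\Gamma)$ | $m\ge1$, $0<\alpha<1$ |

Here $m$ is an integer. Hölder norms are uniform over $\overline\Omega$ and impose no decay. *Well posed* means that $\mathcal A:E\to Y\oplus T$ is an isomorphism.

**Theorem B.** *In the smooth case the following hold.*

(a) *If $\kappa,\mu>0$, then (1) is well posed in $E^{m,2}$ for all $m\ge0$.*

(b) *Let $\Omega$ have subexponential growth, and fix any scale. Then (1) is well posed in that scale if and only if $\kappa,\mu>0$.*

(c) *For each $q\in(1,\infty)\setminus\{2\}$ there is a homogeneous $3$-manifold $\Omega=M$ on which the classical Stokes system ($V=V_0=0$) is well posed in $E^{0,2}$ but not in $E^{0,q}$.*

### 1.4. Cylindrical ends without strict positivity

Now take the geometric setting of [KNW], with $\Omega$ unbounded and $\Gamma\neq\emptyset$. Outside a compact set, $\Omega$ is a finite disjoint union of products $\omega_j\times(0,\infty)$. Each $\overline{\omega_j}$ is compact, connected and smooth, possibly without boundary. Extend the axial coordinate $t$ smoothly to $\overline\Omega$, with $t\le0$ off the ends.

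Let $V,V_0\ge0$ be smooth on $M$ and equal to $t$-independent potentials $V_j,V_{0,j}$ on the $j$-th end. **Nothing else is assumed about them.**

If $\partial\omega_j\ne\emptyset$, put $\mathcal K_j=0$. Otherwise put
$$
\mathcal K_j=\{k=\xi+c\,\partial_t:\ \xi\text{ a Killing field of }\omega_j,\ c\in\mathbb C,\ V_jk=0\}.
$$
Call the $j$-th end a *flux end* if $V_{0,j}\equiv0$ and $c=0$ for all $k\in\mathcal K_j$. Define
$$
d=\sum_j\dim\mathcal K_j+\#\{\text{flux ends}\}.
$$

Let $\zeta_j$ be a smooth cut-off function of $t$, supported in the $j$-th end, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Let $\Phi(U)\in\mathbb C^d$ consist of the averaged forces and fluxes
$$
\int_\Omega\zeta_j'\,(2\operatorname{Def}u-pg)(\partial_t,\bar k),\qquad \int_\Omega\zeta_j'\,g(u,\partial_t). \tag{2}
$$
In the first integral $k$ runs through a basis of $\mathcal K_j$. In the second, $j$ runs through the flux ends.

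The case where $V_0\equiv0$ in $\Omega$ and every end is a flux end is called *exceptional*. In that case we replace one of the fluxes by $\int_Dp$, where $D\subset\Omega$ is a fixed bounded non-empty open set.

**Theorem C.** *There is $\beta_0>0$ such that the following hold for $0<\beta\le\beta_0$ and all $m\ge0$.*

(a) *The map*
$$
(\mathcal A,\Phi):\ e^{\beta t}E^{m,2}\to e^{\beta t}\big(Y^{m,2}\oplus H^{m+1/2}(\Gamma)\big)\oplus\mathbb C^d
$$
*is an isomorphism. In particular, the kernel $\mathcal N$ of $\mathcal A$ on $e^{\beta t}E^{m,2}$ has dimension $d$.*

(b) *Let $h=r=0$ and $f\in e^{-\beta t}H^{m+1/2}(\Gamma)$. Then (1) has a solution in $H^{m+1}\oplus H^m$ if and only if*
$$
\int_\Gamma(2\operatorname{Def}w-sg)(\nu,\bar f)=0\quad\text{for all }(w,s)\in\mathcal N, \tag{3}
$$
*where $\nu$ is the outer unit normal. These $d$ conditions are independent, even on $C_c^\infty(\Gamma;TM)$.*

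(c) *The conclusion of the Kohr–Nistor–Wendland theorem holds if and only if $d=0$, that is, $V_{0,j}\not\equiv0$ and $\mathcal K_j=0$ for all $j$. This is also equivalent to well-posedness in any one scale, and to well-posedness in all scales.*

**Remark 1.** For scalar $V$, the condition $d=0$ is exactly the hypothesis of [KNW], so (c) proves the converse of their theorem. For matrix-valued $V$, their proof uses that $V_j$ is positive definite somewhere on each closed cross-section.

This stronger condition is not necessary. If $\omega_j$ has no non-zero Killing fields, the projection onto $\partial_t$ already gives $\mathcal K_j=0$.

The literal condition $V_j\not\equiv0$ is not sufficient. Take the flat cylinder $S^1\times\mathbb R$ minus a closed disc, $V_0=1$, and $V$ the projection onto $TS^1$. Then $d=2$.

**Remark 2.** The map $(u,v)\mapsto\nabla_uv$ is bounded from $C^{m+1,\alpha}\times C^{m+1,\alpha}$ to $C^{m-1,\alpha}$. So, if $\kappa,\mu>0$, Theorem B(b) and the contraction principle give a unique small solution of the Navier–Stokes problem $\Xi U+(\nabla_uu,0)=(h,r)$, $u|_\Gamma=f$, for small Hölder data. This needs no decay of the data and holds in every dimension. The corresponding result of [KNW] needs square-integrable data and $n<2(m+2)$.

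### 1.5. What is new

To my knowledge, Theorems A–C are new apart from the special cases in §1.1. In particular, I do not claim Theorem C for Euclidean pipes with $V=V_0=0$. Theorem A, Proposition 1 and Theorem B(a) also give a variational proof of the theorem of [KNW].

The tools have classical sources.

- Theorem A uses the Babuška–Brezzi approach, with a global inequality of Nečas type (Lemma 2). For the link between the divergence equation and Poincaré inequalities on bounded domains, see [DMRT].
- Theorem B uses exponential conjugation [CT]. The role of subexponential growth is familiar from [Sh, St].
- Theorem C uses Kondrat'ev's method and the relative index argument [LM, NP].

## 2. Preliminaries

### Cells

We use the standard uniform covering of $\Omega$ by *cells* $D_i\subset D_i'\subset\Omega$, with points $x_i\in D_i$. Near $\Gamma$, a cell is the part above the graph of a small coordinate cylinder whose height is a large fixed multiple of its radius. Away from $\Gamma$, it is a smaller ball. Choosing the centres from maximal separated nets gives the following properties.

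- In normal coordinates, $D_i$ and $D_i'$ have diameter at most $C$ and are star-shaped with respect to balls of radius at least $c$.
- $D_i'$ contains all points of $\Omega$ within distance $c$ of $D_i$, and the $D_i'$ have bounded overlap.
- There is a smooth partition of unity $\chi_i\geq 0$ on $\Omega$, with $\chi_i=0$ on $\Omega\setminus D_i$ and with derivatives of each order uniformly bounded.

It follows that $|D_i'\cap D_j'|\ge c$ whenever $D_i\cap D_j\ne\emptyset$. Also, a ball of radius $R$ meets at most $C(R)$ cells.

In each scale the trace map has a bounded right inverse, obtained by patching local ones. So it suffices to treat $f=0$. We write $E_0$ for the subspace of $E$ where $u|_\Gamma=0$.

### Three standard facts

**Korn's inequality.** Identify vector fields with $1$-forms. The Bochner formula gives
$$
L=\nabla^*\nabla+\mathrm d\mathrm d^*-\operatorname{Ric}=\mathrm d^*\mathrm d+2\,\mathrm d\mathrm d^*-2\operatorname{Ric}, \tag{4}
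$$
where $\nabla^*\nabla$ is the connection Laplacian. Hence
$$
\|u\|_{H^1}^2\le2\|\operatorname{Def}u\|^2+C\|u\|^2\qquad(u\in H_0^1). \tag{5}
$$

**Rigidity of Killing fields.** A weak solution of $\operatorname{Def}u=0$ on a connected manifold is smooth and is determined by its $1$-jet at one point. If it vanishes on a set of positive measure, its $1$-jet vanishes at a density point, so $u=0$. Extending by zero, we see that a Killing field in $H_0^1(\Omega)$ vanishes if $\Gamma\ne\emptyset$.

**Bogovskiĭ's theorem** [G, Lemma III.3.1]. Let $D\subset\mathbb R^n$ be bounded and star-shaped with respect to a ball. Every $\phi\in L^2(D)$ of mean zero equals $\operatorname{div}w$ for some $w\in H^1_0(D)$ with $\|w\|_{H^1}\le C\|\phi\|$. The constant depends only on $n$, the diameter of $D$ and the radius of the ball.

In coordinates, $\operatorname{div}_gw=|g|^{-1/2}\partial_k(|g|^{1/2}w^k)$. The theorem therefore holds uniformly on the cells, with the Riemannian divergence and mean.

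### The weak formulation

For $U=(u,p)$ and $W=(w,s)$, the operator $\Xi:X\to X^*$ is given by the bounded Hermitian form
$$
B(U,W)=a(u,w)-(p,\operatorname{div}w)-(\operatorname{div}u,s)-(V_0p,s).
$$
It satisfies the energy identity
$$
\operatorname{Re}B\big(U,(u,-p)\big)=a(u,u)+(V_0p,p). \tag{6}
$$

## 3. The criterion in the energy space

The main step is to show that every pressure is close to an $H^1$ function whose gradient is controlled by $\|\nabla p\|_{H^{-1}}$. For $p\in L^2(\Omega)$, let $p_i$ be its mean over $D_i$, and put
$$
Sp=\sum_ip_i\chi_i .
$$
By bounded overlap, $S$ is bounded from $L^2$ to every $H^k$.

**Lemma 2.** *For all $p\in L^2(\Omega)$,*
$$
\|p-Sp\|+\|\nabla Sp\|\le C\|\nabla p\|_{H^{-1}}. \tag{7}
$$
*If $\mu>0$, then*
$$
\|p\|^2\le C(1+\mu^{-1})\big(\|\nabla p\|^2_{H^{-1}}+(V_0p,p)\big). \tag{8}
$$

*Proof.* Let $I=\sum_i\|p-p_i\|^2_{L^2(D_i)}$, which is finite. Choose $w_i\in H_0^1(D_i)$ with
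$$
\operatorname{div}w_i=p-p_i\ \text{ in }D_i,\qquad \|w_i\|_{H^1}\le C\|p-p_i\|_{L^2(D_i)}.
$$
By bounded overlap, $w=\sum w_i$ converges in $H^1_0(\Omega)$ and $\|w\|_{H^1}\le CI^{1/2}$. Thus
$$
I=\sum_i(p,\operatorname{div}w_i)=(p,\operatorname{div}w)\le C\|\nabla p\|_{H^{-1}}I^{1/2}.
$$
Since $\sum\chi_i=1$ and $\sum\nabla\chi_i=0$,
$$
p-Sp=\sum_i(p-p_i)\chi_i,\qquad\nabla Sp=\sum_i(p_i-p)\nabla\chi_i .
$$
Both have norm at most $CI^{1/2}$. This proves (7). Finally,
$$
\mu\|Sp\|^2\le\|\nabla Sp\|^2+(V_0Sp,Sp)\le C\|\nabla p\|_{H^{-1}}^2+2(V_0p,p),
$$
which together with (7) gives (8). ∎

### Proof of Theorem A

Suppose $\kappa,\mu>0$. Let $U\in X$ and $F=\Xi U$, and let $\mathcal E$ be the right side of (6). Then $\mathcal E\le\|F\|_{X^*}\|U\|_X$. By (5),
$$
\|u\|_{H^1}^2\le C(1+\kappa^{-1})\mathcal E .
$$
Testing against $(w,0)$ gives $\|\nabla p\|_{H^{-1}}\le\|F\|_{X^*}+C\mathcal E^{1/2}$. So (8) gives
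$$
\|p\|^2\le C(1+\mu^{-1})(\|F\|_{X^*}^2+\mathcal E).
$$
Add these inequalities, use $\|F\|_{X^*}\le C\|U\|_X$ once, and divide by $\|U\|_X$. We obtain
$$
\|U\|_X\le C(1+\kappa^{-1}+\mu^{-1})\|\Xi U\|_{X^*}. \tag{9}
$$
Thus $\Xi$ is injective with closed range. Since $B$ is Hermitian, the annihilator of the range is the kernel. Hence $\Xi$ is bijective.

Conversely, $\operatorname{div}u=\operatorname{tr}\operatorname{Def}u$. So for $u\in H_0^1$ and $\phi\in H^1$,
$$
\|\Xi(u,0)\|^2_{X^*}\le Ca(u,u),\qquad\|\Xi(0,\phi)\|_{X^*}^2\le C\big(\|\nabla\phi\|^2+(V_0\phi,\phi)\big). \tag{10}
$$
If $\Xi$ is invertible, this gives $\kappa,\mu\ge c\|\Xi^{-1}\|^{-2}$. ∎

### Proof of Proposition 1

We use the local inequality
$$
\|w\|_{L^2(D)}\le C_\theta\big(\|Pw\|_{L^2(D)}+\|w\|_{L^2(G)}\big)\qquad(G\subset D,\ |G|\ge\theta>0). \tag{11}
$$
For $P=\nabla$ and $D=D_i'$, it follows from Poincaré's inequality.

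It also holds, uniformly, for $P=\operatorname{Def}$ on balls of $M$ of a fixed small radius. Suppose not, and take a normalized sequence of counterexamples in normal coordinates. After passing to a subsequence:

- the metrics converge smoothly;
- the fields converge in $L^2$, by the Euclidean second Korn inequality and Rellich's theorem;
- the indicator functions of the sets $G$ converge weak-$*$ to a non-zero function.

The limit field is a non-zero Killing field that vanishes on a set of positive measure. This contradicts rigidity.

**(a)** Since $V_0$ is bounded, there is $\theta>0$ with the following property. Within bounded path distance of each cell, some cell contains a set $G$ with $|G|\ge\theta$ and $V_0\ge\theta$ on $G$.

Join the two cells by a chain of boundedly many cells in which consecutive cells meet. Apply (11) first with $G$, and then along the chain with the overlaps $D_i'\cap D_j'$. This bounds $\|\phi\|^2_{L^2(D_i)}$ by $C\int(|\nabla\phi|^2+V_0|\phi|^2)$, integrated over the enlarged cells of the chain. Each cell occurs in boundedly many chains. Summing over $i$ gives $\mu>0$.

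For the converse, suppose the condition fails. Choose $y_k$ with $\int_{\{\rho(y_k,\cdot)<k\}}V_0\le1/k$. For $0<\varepsilon\le1$, put $\phi_k=e^{-\varepsilon\rho(y_k,\cdot)}\in H^1(\Omega)$. Then
$$
\|\phi_k\|\ge c,\qquad|\nabla\phi_k|\le\varepsilon\phi_k,\qquad(V_0\phi_k,\phi_k)\le1/k+C_\varepsilon e^{-\varepsilon k}.
$$
Hence $\mu\le\varepsilon^2$ for every $\varepsilon$, so $\mu=0$.

**(b)** Extend $u\in H_0^1(\Omega)$ by zero. Within bounded distance of each point of $\Omega$, some small ball of $M$ contains a set of measure at least $\theta$ on which either $u=0$ or $V\ge\theta$. Near $\Gamma$ this follows from the Lipschitz condition, and elsewhere from the hypothesis. The same chain argument, with balls of $M$ and $P=\operatorname{Def}$, gives $\kappa>0$.

If the condition fails in $\mathbb R^n$ for scalar $V$, there are balls $B(y_k,k)\subset\Omega$ over which $\int V\le1/k$. Fix $0\ne\eta\in C_c^\infty(B(0,1))$. The fields $\eta((x-y_k)/k)\,e_1$ show that $\kappa=0$. ∎

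## 4. Proof of Theorem B

### 4.1. Local regularity and part (a)

Problem (1) is elliptic in the Agmon–Douglis–Nirenberg sense. Its frozen principal part is
$$
-\Delta u-\nabla\operatorname{div}u+\nabla p=0,\qquad\operatorname{div}u+cp=0,\qquad0\le c\le\sup V_0 .
$$
Consider either a plane-wave solution with non-zero frequency, or a decaying half-space solution $e^{i\xi'\cdot y'}U(y_n)$ with $\xi'\ne0$ and $u(0)=0$. In both cases the energy identity gives $\operatorname{Def}u=0$. Hence $u=0$, and then $p=0$. This verifies ellipticity and the complementing condition.

We use the local regularity theorem for elliptic boundary problems in the following form. Fix a scale and $1<q_0<\infty$. Suppose that $U\in E^{0,q_0}(D_i')$, that $u=0$ on the part of $\Gamma$ bounding $D_i'$, and that $\Xi U\in Y(D_i')$. Then $U\in E(D_i)$ and
$$
\|U\|_{E(D_i)}\le C\big(\|\Xi U\|_{Y(D_i')}+\|U\|_{E^{0,q_0}(D_i')}\big). \tag{12}
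$$
See [ADN], and [J, §§1, 5] for a theory that includes $m=0$ and changes of exponent. The local form follows by cutting off and iterating.

The constant is independent of $i$. Indeed, after flattening the boundary, the coefficients lie in a $C^\infty$-compact family of elliptic problems, and the estimates are stable under small perturbations.

With $q=\infty$ in the Hölder case, we also have
$$
\|U\|_E\le C\big\|(\|U\|_{E(D_i)})_i\big\|_{\ell^q},\qquad\big\|(\|F\|_{Y(D_i')})_i\big\|_{\ell^q}\le C\|F\|_Y. \tag{13}
$$
For $h\in W^{-1,q}$, the second inequality follows by writing $h=h_0+\nabla^*h_1$ with $h_0,h_1\in L^q$.

By (12) with $q_0=q$ and (13), well-posedness in $E^{0,q}$ implies well-posedness in every $E^{m,q}$. With Theorem A, this proves (a).

### 4.2. Sufficiency in part (b)

Put $\rho_{ij}=\rho(x_i,x_j)$. Subexponential growth gives $\sup_i\sum_je^{-\delta\rho_{ij}}<\infty$ for every $\delta>0$. By Schur's test, the matrix $(e^{-\delta\rho_{ij}})$ is bounded on $\ell^q$ for all $1\le q\le\infty$.

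Let $\psi_i=\sum_j\rho_{ij}\chi_j$. Then $|\psi_i-\rho(x_i,\cdot)|\le C$. For $k\ge1$,
$$
\nabla^k\psi_i(x)=\sum_j\big(\rho_{ij}-\rho(x_i,x)\big)\nabla^k\chi_j(x)
$$
is bounded uniformly in $i$ and $x$. So in each scale $e^{-\delta\psi_i}\Xi e^{\delta\psi_i}-\Xi$ has norm $O(\delta)$.

A Neumann series now gives the following. If $\Xi:E_0\to Y$ is invertible, then so is $\Xi:e^{\delta\psi_i}E_0\to e^{\delta\psi_i}Y$, for a small $\delta>0$ and uniformly in $i$. As sets, these weighted spaces do not depend on $i$. Writing $\Xi U=\sum_j\chi_j\Xi U$, we obtain
$$
\|U\|_{E(D_i')}\le C\sum_je^{-\delta\rho_{ij}}\|\Xi U\|_{Y(D_j')}\qquad(U\in e^{\delta\psi_i}E_0). \tag{14}
$$

Assume $\kappa,\mu>0$. First let $(E,Y,T)$ be a Hölder scale, or a Sobolev scale with $q\ge2$. On each cell, $E$ and $Y$ embed in $E^{0,2}$ and $Y^{0,2}$. By subexponential growth,
$$
E_0\subset e^{\delta\psi_i}X,\qquad Y\subset e^{\delta\psi_i}X^*.
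$$
Apply the preceding paragraph to the isomorphism $\Xi:X\to X^*$. It shows that $\Xi$ is injective on $E_0$, and that each $F\in Y$ has a preimage $U\in e^{\delta\psi_i}X$. Estimate (14) in the energy scale, followed by (12) with $q_0=2$, gives
$$
\|U\|_{E(D_i)}\le C\sum_je^{-\delta\rho_{ij}}\|F\|_{Y(D_j')}.
$$
Schur's test and (13) yield $\|U\|_E\le C\|F\|_Y$.

For $q<2$, the map $\Xi:E_0^{0,q}\to Y^{0,q}$ is the adjoint of the corresponding map for the conjugate exponent. It is therefore invertible. Section 4.1 then gives all $m$.

### 4.3. Necessity in part (b)

The next lemma needs no growth assumption.

**Lemma 3.** *Suppose $\kappa\mu=0$, and let $\sigma\ge2$ be an integer. There are $U_k\in X$, bounded in $H^\sigma$, with $\|U_k\|\to1$ and $\Xi U_k\to0$ in $H^\sigma$. If $\kappa=0$, one can take $U_k=(u_k,0)$ with $a(u_k,u_k)\to0$.*

*Proof.* By interpolation, it suffices to obtain boundedness in $H^{\sigma+3}$ and $\Xi U_k\to0$ in $X^*$.

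If $\mu=0$, let $\phi_k$ be a normalized minimizing sequence and take $U_k=(0,S\phi_k)$. By (7), $S\phi_k-\phi_k\to0$ in $L^2$. Now use (10).

If $\kappa=0$, let $v_k$ be a normalized minimizing sequence. By part (a), $\Xi^+=\Xi_{V+1,V_0+1}$ is invertible on every $E_0^{m,2}$. Let $\mathcal Rv$ be the velocity part of $(\Xi^+)^{-1}(v,0)$. Then $\mathcal R$ maps $H^{m-1}$ boundedly to $H^{m+1}\cap H^1_0$.

Since $\Xi^+(v,0)=\Xi(v,0)+(v,0)$, estimate (10) gives $\mathcal Rv_k-v_k\to0$ in $H^1$. Hence $\mathcal R^lv_k-v_k\to0$ in $H^1$ for each fixed $l$. Take $u_k=\mathcal R^lv_k$ with $2l\ge\sigma+3$. ∎

Suppose (1) is well posed in some scale but $\kappa\mu=0$. Choose $\sigma$ so large that, on each cell, $H^\sigma$ embeds in $E$, $Y$ and $L^\infty$. The sequence of Lemma 3 lies in $e^{\delta\psi_i}E_0$, so (14) gives
$$
\|U_k\|_{L^1(D_i)}\le C\sum_je^{-\delta\rho_{ij}}\|\Xi U_k\|_{H^\sigma(D_j')}.
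$$
By Cauchy–Schwarz and Schur's test on $\ell^2$,
$$
\|U_k\|^2\le\sum_i\|U_k\|_{L^1(D_i)}\|U_k\|_{L^\infty(D_i)}\le C\|\Xi U_k\|_{H^\sigma}\|U_k\|_{H^\sigma}\to0 .
$$
This contradiction completes the proof of (b).

### 4.4. Part (c)

Fix $q\ne2$ and put $b=-(q+1)$. Let $M=\mathbb R^3$ with
$$
g=\mathrm dt^2+e^{2t}\mathrm dx^2+e^{2bt}\mathrm dy^2,\qquad \mathrm d\mathrm{vol}=e^{-qt}\,\mathrm dt\,\mathrm dx\,\mathrm dy .
$$
The isometries $(t,x,y)\mapsto(t+t_0,e^{-t_0}x+x_0,e^{-bt_0}y+y_0)$ act transitively and preserve $\mathrm dt$. So $M$ has bounded geometry, and $\mathrm dt$ has bounded covariant derivatives.

For $c\ne0$ and $\phi\in C_c^\infty(\mathbb R)$, integration by parts gives
$$
\int|\phi|^2e^{ct}\,dt\le4c^{-2}\int|\phi'|^2e^{ct}\,dt. \tag{15}
$$
Taking $c=-q$ shows that $\mu>0$.

Write $u=u^0\partial_t+u^1\partial_x+u^2\partial_y$. In the normalized coordinate frame, three components of $2\operatorname{Def}u$ are
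$$
2\partial_tu^0,\qquad e^t\partial_tu^1+e^{-t}\partial_xu^0,\qquad e^{bt}\partial_tu^2+e^{-bt}\partial_yu^0 .
$$
Apply (15) with $c=-q$, $c=2-q$ and $c=-3q-2$, which are all non-zero. By density we obtain, for $u\in H^1$,
$$
\|u^0\|\le C\|\operatorname{Def}u\|,\qquad\|u\|\le C\big(\|\operatorname{Def}u\|+\|\nabla u^0\|\big).
$$
Suppose $\kappa=0$, and take $u_k$ from Lemma 3. Then $u_k^0=\mathrm dt(u_k)$ is bounded in $H^2$ and tends to $0$ in $L^2$. So $\nabla u^0_k\to0$, and therefore $\|u_k\|\to0$, a contradiction. Thus $\kappa>0$, and Theorem A applies.

On the other hand, $\partial_x$ is a Killing field and $|\partial_x|^q\,\mathrm d\mathrm{vol}=\mathrm dt\,\mathrm dx\,\mathrm dy$. Fix $0\ne\eta\in C_c^\infty(-1,1)$. For $R\geq1$, put $R'=Re^{(q+1)R}$ and
$$
u=\phi\,\partial_x,\qquad\phi=\eta(t/R)\,\eta(x/R')\,\eta(y/R').
$$
Then $|\nabla\phi|\le C/R$ and $|\operatorname{Def}u|\le|\nabla\phi||\partial_x|$. Hence
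$$
\|\Xi(u,0)\|_{Y^{0,q}}\le C\|\operatorname{Def}u\|_{L^q}\le CR^{-1}\|u\|_{L^q}.
$$
Letting $R\to\infty$ shows that $\Xi$ is not bounded below on $E^{0,q}$. ∎

## 5. Proof of Theorem C

Define a space of pairs (velocity, constant pressure) by $\mathcal L_j=\mathcal K_j\oplus\mathbb C$ for a flux end, and $\mathcal L_j=\mathcal K_j\oplus0$ otherwise. Thus $d=\sum\dim\mathcal L_j$.

### Step 1. Inversion on a full cylinder

Fix an end and omit its index. Let $Z=\omega\times\mathbb R$ and $X_\omega=H^1_0(\omega;TZ)\oplus L^2(\omega)$. Put
$$
\|U\|_\tau^2=\|u\|^2_{H^1(\omega)}+|\tau|^2\|u\|^2+\|p\|^2,
$$
and let $\|\cdot\|_{\tau,*}$ be the dual norm. The Fourier transform in $t$ turns the norms of $X(Z)$ and $X^*(Z)$ into the $L^2(d\tau)$ norms of these quantities. It turns $\Xi$ into
$$
A(\tau)=e^{-i\tau t}\,\Xi\,e^{i\tau t}:X_\omega\to X_\omega^* .
$$
This is a quadratic polynomial in $\tau$, Hermitian for real $\tau$. Define $\nabla_\tau$ and $\operatorname{Def}_\tau$ in the same way.

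We claim that, for real $\tau$ and $(u,p)\in X_\omega$,
$$
\min(1,|\tau|)\|p\|\le C\|\nabla_\tau p\|_{\tau,*},\qquad\min(1,|\tau|)\|u\|_\tau\le C\|\operatorname{Def}_\tau u\|. \tag{16}
$$

For $p\in L^2(Z)$ we have
$$
\min(1,|\tau|)\|\hat p(\tau)\|\le\|\widehat{(p-Sp)}(\tau)\|+\|\widehat{\partial_tSp}(\tau)\|.
$$
So (7) on $Z$ gives the square of the first inequality of (16), integrated in $\tau$. Take $\hat p(\tau)=\varphi(\tau)p_0$ and let $|\varphi|^2$ concentrate at a point. This gives the inequality for each $\tau$. In the same way, (5) gives $\|u\|_\tau^2\le2\|\operatorname{Def}_\tau u\|^2+C\|u\|^2$.

For the second inequality it remains to bound $\min(1,|\tau|)\|u\|$. Write $u=\xi+\phi\,\partial_t$ with $\xi$ tangent to $\omega$. The components of $\operatorname{Def}_\tau u$ are
$$
\operatorname{Def}_\omega\xi,\qquad\tfrac12(i\tau\xi+\nabla_\omega\phi),\qquad i\tau\phi. \tag{17}
$$
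Let $\xi_0$ be the $L^2$ projection of $\xi$ onto the Killing fields in $H^1_0(\omega)$. Korn's inequality and Rellich's theorem on $\omega$ give $\|\xi-\xi_0\|\le C\|\operatorname{Def}_\omega\xi\|$. Since $\xi_0$ is divergence free,
$$
(i\tau\xi+\nabla_\omega\phi,\xi_0)=i\tau\|\xi_0\|^2 .
$$
Thus $\|\xi-\xi_0\|+|\tau|\|\xi_0\|+|\tau|\|\phi\|\le C\|\operatorname{Def}_\tau u\|$. This proves (16).

Now repeat the proof of (9), using (16) in place of the bounds involving $\kappa$ and $\mu$. It shows that $A(\tau)$ is invertible for real $\tau\ne0$, with
$$
\|U\|_\tau\le C(1+\tau^{-2})\|A(\tau)U\|_{\tau,*}. \tag{18}
$$

The difference $A(\tau)-A(1)$ maps $X_\omega$ into $L^2\oplus H^1$, so it is compact into $X_\omega^*$. By the analytic Fredholm theorem, $A(\tau)^{-1}$ is meromorphic on $\mathbb C$. By (18), its pole at $0$, if there is one, has order at most two.

For real $\tau$ and real $|\gamma|\le1$, the operator $A(\tau-i\gamma)-A(\tau)$ has norm $O(|\gamma|)$ in the $\tau$-norms. Use a Neumann series for $|\operatorname{Re}\tau|\ge1$, and discreteness of the poles for $|\operatorname{Re}\tau|\le1$. We find $\beta_0>0$ such that $0$ is the only possible pole in the strip $|\operatorname{Im}\tau|\le\beta_0$. Outside any neighbourhood of $0$, the inverse is uniformly bounded in this strip in the $\tau$-norms. We choose one $\beta_0$ for all ends.

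Consequently,
$$
\Xi:e^{\gamma t}X(Z)\to e^{\gamma t}X^*(Z)
$$
has a bounded inverse $G_\gamma$ for $0<|\gamma|\le\beta_0$. If $\ker A(0)=0$, this also holds for $\gamma=0$.

### Step 2. Solutions of linear growth

Let $\mathcal P_j$ be the space of solutions of $\Xi U=0$ on $Z$ of the form $tU_0+U_1$, with $U_0,U_1\in X_\omega$. We show that
$$
\dim\mathcal P_j=2\dim\mathcal L_j. \tag{19}
$$

Let $N=\ker A(0)$. By the energy identity and (17), $N=\mathcal K_j\oplus\mathbb C$ if $V_{0,j}\equiv0$, and $N=\mathcal K_j\oplus0$ otherwise. The equations for $tU_0+U_1$ are
$$
A(0)U_0=0,\qquad A(0)U_1=iA'(0)U_0 .
$$
As $A(0)$ is Hermitian and Fredholm, the second equation is solvable exactly when $A'(0)U_0$ annihilates $N$. So $\dim\mathcal P_j$ equals $2\dim N$ minus the rank of the form $A'(0)$ on $N$.

For $U=(\xi+c\,\partial_t,p)$ and $W=(\xi'+c'\partial_t,s)$ in $N$, the deformation term in $\langle A(\tau)U,W\rangle$ is $O(\tau^2)$. Therefore
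$$
\langle A'(0)U,W\rangle=i\,|\omega|\,\big(p\,\overline{c'}-c\,\bar s\big).
$$
If $V_{0,j}\equiv0$ and some element of $\mathcal K_j$ has $c\ne0$, this form has rank two and $\dim\mathcal L_j=\dim N-1$. In all other cases the form vanishes and $\mathcal L_j=N$. This proves (19).

Moreover,
$$
G_\beta F-G_{-\beta}F\in\mathcal P_j\qquad\text{for }F\in e^{\beta t}X^*(Z)\cap e^{-\beta t}X^*(Z). \tag{20}
$$
Indeed, let $F$ be smooth and compactly supported. By Cauchy's theorem, the difference is a constant multiple of the residue of $e^{i\tau t}A(\tau)^{-1}\hat F(\tau)$ at $0$. This residue is affine in $t$, because the pole has order at most two. The general case follows by density, since $\mathcal P_j$ is finite dimensional.

### Step 3. The Fredholm property on $\Omega$

Put $X_\gamma=e^{\gamma t}X$ and $Y_\gamma=e^{\gamma t}X^*$. Let $\Xi_\gamma$ denote $\Xi:X_\gamma\to Y_\gamma$. Its adjoint is $\Xi_{-\gamma}$. We show that $\Xi_\gamma$ is Fredholm whenever the cylinder inverses $G^{(j)}=G_\gamma$ exist for all ends $j\geq1$.

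Let $\theta$ be the indicator function of $\{t>3\}$. By Proposition 1 and Theorem A, $\Xi_{V+\theta,V_0+\theta}:X\to X^*$ has an inverse $G^{(0)}$.

Put $\zeta_0=1-\sum_{j\ge1}\zeta_j$. Choose cut-offs $\tilde\zeta_j$ equal to $1$ near $\operatorname{supp}\zeta_j$. For $j\ge1$ take them supported in the $j$-th end, and for $j=0$ in $\{t<3\}$. Set $Q=\sum_{j\ge0}\tilde\zeta_jG^{(j)}\zeta_j$. Then
$$
\Xi Q=I+\sum_j[\Xi,\tilde\zeta_j]G^{(j)}\zeta_j,\qquad Q\Xi=I-\sum_j\tilde\zeta_jG^{(j)}[\Xi,\zeta_j].
$$
Each commutator maps into elements of $L^2\oplus H^1$ with fixed bounded support. So it is compact into $H^{-1}\oplus L^2$, and $\Xi_\gamma$ is Fredholm.

Next, $\Xi$ is injective on $X$. If $\Xi U=0$, then (6) and rigidity give $u=0$. The pressure is then constant, and it vanishes because $\Omega$ has infinite volume.

In particular $\Xi_{-\beta}$ is injective, so $\Xi_\beta$ is surjective. Put $\mathcal N=\ker\Xi_\beta$. The range of $\Xi_{-\beta}$ is the annihilator of $\mathcal N$, and
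$$
\operatorname{ind}\Xi_{-\beta}=-\dim\mathcal N. \tag{21}
$$

### Step 4. The dimension of $\mathcal N$

Let $\mathcal P=\bigoplus_j\zeta_j\mathcal P_j$. By (19) it has dimension $2d$. It contains no non-zero element of $L^2$.

Suppose $U\in X_\beta$ and $\Xi U\in Y_{-\beta}$. On the $j$-th cylinder, $F=\Xi(\zeta_jU)$ lies in both weighted spaces of (20), and $\zeta_jU=G_\beta F$. Hence
$$
U\in X_{-\beta}\oplus\mathcal P. \tag{22}
$$
It follows that $\Xi:X_{-\beta}\oplus\mathcal P\to Y_{-\beta}$ is onto, with kernel $\mathcal N$. So its index is $\dim\mathcal N$. By (21), its index is also $2d-\dim\mathcal N$. Therefore $\dim\mathcal N=d$.

### Step 5. Proof of (a)

Let $\mathcal L=\bigoplus_j\zeta_j\mathcal L_j$. By Step 4 and (21), the map
$$
\Xi:X_{-\beta}\oplus\mathcal L\to Y_{-\beta} \tag{23}
$$
has index zero.

Let $U=(u,p)$ be in its kernel, with $\mathcal L$-component $\sum_j\zeta_j(\xi_j+c_j\partial_t,p_j)$. Let $\eta_R=\eta(t-R)$, where $\eta\geq0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Testing against $\eta_R(u,-p)$ gives
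$$
\int_\Omega\eta_R\big(2|\operatorname{Def}u|^2+|V^{1/2}u|^2+V_0|p|^2\big)=-\operatorname{Re}\int_\Omega\eta_R'\,(2\operatorname{Def}u-pg)(\partial_t,\bar u).
$$
As $R\to\infty$, the right side tends to $-\operatorname{Re}\sum_j|\omega_j|\,p_j\bar c_j$. Each term vanishes, because $p_j\ne0$ only on flux ends, where $c_j=0$.

Thus $\operatorname{Def}u=0$ and $V_0p=0$. By rigidity $u=0$, so $p$ is constant. A non-zero constant pressure lies in the kernel of (23) exactly in the exceptional case. The cokernel of (23) therefore has dimension $1$ in the exceptional case and $0$ otherwise.

The functionals in (2) are $U\mapsto(U,\Xi W)$, for $W=\zeta_j(k,0)$ and $W=\zeta_j(0,1)$. So the annihilator in $X_\beta$ of the range of (23) is
$$
\mathcal N_0=\{U\in\mathcal N:\ \text{all the functionals (2) vanish on }U\}.
$$
Outside the exceptional case, $\mathcal N_0=0$. Hence $\Phi$ is injective on $\mathcal N$.

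In the exceptional case, $\mathcal N_0$ is one-dimensional and contains $(0,1)$. Also, the fluxes of any $U\in\mathcal N$ sum to $\int\zeta_0\operatorname{div}u=0$. So $\Phi(U)=0$ implies $U\in\mathcal N_0$ and $\int_Dp=0$, whence $U=0$.

In both cases $\Phi:\mathcal N\to\mathbb C^d$ is bijective. Since $\Xi_\beta$ is onto and boundary data can be lifted, (a) holds for $m=0$. For $m\ge1$, multiply (12) by $e^{-\beta t(x_i)}$, square, and sum over $i$.

### Step 6. Proof of (b)

Extend $f$ to $v\in e^{-\beta t}H^{m+1}$. A solution in $H^1\oplus L^2$ has the form $(v,0)+U$, with $U\in X$ and $\Xi U=-\Xi(v,0)\in Y_{-\beta}$. By (12), any such solution lies in $H^{m+1}\oplus H^m$. By (22), $U\in X_{-\beta}$.

So a solution exists if and only if $\Xi(v,0)$ annihilates $\mathcal N$. Equivalently, $B(W,(v,0))=0$ for all $W\in\mathcal N$. By Green's formula this is (3). The integration by parts is justified because $\mathcal N\subset e^{\beta t}E^{1,2}$.

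To prove independence, suppose $W=(w,s)\in\mathcal N$ satisfies (3) for all $f\in C_c^\infty(\Gamma;TM)$. Extend $W$ by zero. Its velocity and its traction both vanish on $\Gamma$, so the extension solves $\Xi W=0$ weakly on $M$. It is smooth by ellipticity.

Put $\pi=(1+2V_0)s$. Since $\mathrm d^*w=V_0s$, the two formulas in (4) give
$$
\nabla^*\nabla w=(\operatorname{Ric}-V)w-\mathrm d\Big(\frac{1+V_0}{1+2V_0}\,\pi\Big),\qquad \mathrm d^*\mathrm dw+\mathrm d\pi=(2\operatorname{Ric}-V)w .
$$
Applying $\mathrm d^*$ to the second equation gives $\mathrm d^*\mathrm d\pi=\mathrm d^*\big((2\operatorname{Ric}-V)w\big)$. Hence $\Psi=(w,\pi)$ satisfies, locally,
$$
|\nabla^*\nabla\Psi|\le C(|\Psi|+|\nabla\Psi|).
$$
Aronszajn's theorem [Ar] states that a solution of this inequality on a connected manifold vanishes identically if it vanishes on a non-empty open set. Here $\Psi=0$ on $M\setminus\overline\Omega\ne\emptyset$. So $W=0$, and the $d$ conditions are independent.

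### Step 7. Proof of (c)

If the conclusion of the Kohr–Nistor–Wendland theorem holds for some $m$, then (b) forces $d=0$.

If $d=0$, then $\ker A(0)=0$ on every end. Step 3 with $\gamma=0$ shows that $\Xi:X\to X^*$ is Fredholm and injective. It is Hermitian, hence invertible. By Theorem A, $\kappa,\mu>0$.

By Theorem B(b), the condition $\kappa,\mu>0$ is equivalent to well-posedness in any given scale. In particular, it implies the conclusion of the Kohr–Nistor–Wendland theorem. ∎
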